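\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfz}{\mathsf{z}}
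\newcommand{\Mred}{\calM_0^{\mathrm{red}}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}

\begin{document}

\title[An elementary approach to multi-rate systems]
{An elementary approach to Balanced-Viscosity solutions for multi-rate systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mielke, Rossi, and Savar\'e studied a finite-dimensional system in which an equilibrium equation for $u$ and a rate-independent flow rule for $z$ are perturbed by viscous terms of order $\eps^\alpha$ and $\eps$. They proved that reparameterized solutions converge, along a subsequence, to a curve obeying an energy-dissipation balance. Their main theorem identifies this balance with a system of subdifferential inclusions whose switching conditions depend on $\alpha$.

We give short, self-contained proofs of both results, for all $\alpha>0$ at once. The exponent acts only through one bilinear relation between the speeds and the slopes of the two variables. Normalizing this relation gives the switching conditions, with explicit multipliers. Cross-multiplying the two viscous equations shows that it holds in the limit. The proofs need neither a classification of the evolution regimes, nor $\Gamma$-convergence, nor Ioffe's theorem.
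\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A slowly loaded solid is often described by a displacement $u$, which stays in equilibrium, and by an internal variable $z$, which moves against dry friction. If the energy $\calE$ is not convex, the state $q=(u,z)$ may have to jump. One way of selecting the jumps is to give each variable a small viscosity, as in
\begin{subequations}
\label{visc}
\begin{align}
\eps^\alpha\,\bbV_u(q(t))\,u'(t)+\rmD_u\calE(t,q(t))&=0 &&\text{for a.a.\ }t\in(0,T),\\
\partial\calR_0(q(t),z'(t))+\eps\,\bbV_z(q(t))\,z'(t)+\rmD_z\calE(t,q(t))&\ni0 &&\text{for a.a.\ }t\in(0,T),
\end{align}
\end{subequations}
and to let $\eps\downarrow0$. Here $u\in\R^n$, $z\in\R^m$, the potential $\calR_0(q,\cdot)$ is convex and positively $1$-homogeneous, and $\bbV_u,\bbV_z$ are viscosity matrices. The exponent $\alpha>0$ fixes the ratio of the two relaxation times.

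For a single viscosity, \textsc{Efendiev} and \textsc{Mielke} \cite{EfM} resolved the jumps by reparameterizing the graphs of the solutions by arclength. \textsc{Mielke}, \textsc{Rossi}, and \textsc{Savar\'e} described the limit curves by an energy-dissipation balance in \cite{MRS09,MRS12}, and treated the multi-rate system \eqref{visc} in \cite{MRS16}. There the curves satisfying the balance are called \emph{parameterized Balanced Viscosity} (pBV) solutions, and two theorems are proved. The first, \cite[Thm.\,4.5]{MRS16}, says that limits of reparameterized viscous solutions are pBV solutions. The second and main one, \cite[Thm.\,5.3]{MRS16}, characterizes pBV solutions by subdifferential inclusions with two multipliers $\theta_u,\theta_z\in[0,1]$.

In \cite{MRS16}, the first theorem rests on computing the $\Gamma$-limit $\calM_0$ of the rescaled dissipation functionals, and on Ioffe's lower semicontinuity theorem \cite{Iof}. The second rests on a description of the contact set of $\calM_0$ in terms of six evolution regimes. This description is derived by Fenchel duality for $\alpha=1$, by a different argument for $\alpha>1$, and by analogy for $\alpha<1$. \textsc{Mielke} and \textsc{Rossi} \cite{MiR} later extended the theory to Banach spaces, nonsmooth energies, and nonquadratic viscosities, again by way of a limiting dissipation functional and its contact set. See \cite{CrR} for a multi-rate model of plasticity with damage. We do not address these extensions.

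In this note we reprove the two theorems of \cite{MRS16} in their full generality. To explain the idea, let $\bbV_u$ and $\bbV_z$ be identity matrices. System \eqref{visc} can be solved for the velocities, and after a change of time $t=\sft(s)$ it becomes
\[
\eps^\alpha\sfu'=\sft' f_u,\qquad \eps\,\sfz'=\sft' f_z,
\]
with continuous fields $f_u,f_z$ that do not depend on $\eps$. Eliminating $\sft'$ gives
\begin{equation}
\label{cross-intro}
\eps^\alpha\,\sfu'\otimes f_z=\eps\,f_u\otimes\sfz'.
\end{equation}
This identity is \emph{linear} in the velocities. After division by $\eps^\alpha+\eps$ it therefore passes to weak limits, with the weights
\begin{equation}
\label{kappa}
(\kappa_u,\kappa_z):=\lim_{\eps\downarrow0}\frac{(\eps^\alpha,\eps)}{\eps^\alpha+\eps}=
\begin{cases}
(0,1)&\text{if }\alpha>1,\\
(\frac12,\frac12)&\text{if }\alpha=1,\\
(1,0)&\text{if }\alpha\in(0,1).
\end{cases}
\end{equation}
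For the speeds $a_u=|\sfu'|$, $a_z=|\sfz'|$ and the slopes $b_u=|f_u|$, $b_z=|f_z|$ we obtain
\begin{equation}
\label{rel-intro}
\kappa_u\,a_ub_z=\kappa_z\,a_zb_u.
\end{equation}
Relation \eqref{rel-intro} carries the whole dependence on $\alpha$. On the one hand, at a jump it holds exactly when $\calM_0$ equals $\calR_0+a_ub_u+a_zb_z$, an expression that is finite, continuous, and independent of $\alpha$. On the other hand, dividing it by $(a_u+b_u)(a_z+b_z)$ gives all three switching conditions of \cite{MRS16}, with $\theta_u=b_u/(a_u+b_u)$ and $\theta_z=b_z/(a_z+b_z)$.

The single-rate ingredients of our argument are known. Solving a viscous flow rule by a projection is an instance of Moreau's decomposition \cite{Mor}. It is classical in viscoplasticity \cite{DuL}, and was used for vanishing-viscosity limits in \cite{DDS}. The expression $\calR_0+a_zb_z$ is the contact potential of \cite{MRS12}. Splitting the force at its projection and applying the Cauchy--Schwarz inequality is done in \cite{MRS16} for $\alpha>1$. Our contribution is the reduction of the multi-rate problem to these ingredients by means of \eqref{cross-intro} and \eqref{rel-intro}.

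\medskip
\paragraph{\bf Plan of the paper}
Section \ref{s:setup} lists the hypotheses and recalls the definition of pBV solutions. In Section \ref{s:speeds} we express this definition through speeds and slopes. The convergence theorem follows in Section \ref{s:limit}, and the main result, Theorem \ref{th:main}, in Section \ref{s:incl}. The last two sections are independent of each other. No result of \cite{MRS16} is used in the proofs.

\medskip
\paragraph{\bf Notation}
The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the Euclidean structure, and $v\otimes w:=vw^\top$. The letter $x$ stands for either $u$ or $z$, and a formula containing it is meant for both. Statements of \cite{MRS16} are numbered as in its arXiv version.

\section{Setup}
\label{s:setup}

We fix $\alpha>0$, put $\calQ:=\R^n\times\R^m$, and make the following assumptions throughout.
\begin{description}
\item[Dissipation] For some constant $C_R>0$,
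\begin{equation}
\label{ass:R}\tag{R}
\begin{gathered}
\calR_0\in\rmC^0(\calQ\times\R^m),\qquad 0\le\calR_0(q,v)\le C_R|v|,\\
\calR_0(q,\cdot)\text{ is convex and positively $1$-homogeneous.}
\end{gathered}
\end{equation}
The viscous potentials are $\calV_x(q;v)=\frac12\langle\bbV_x(q)v,v\rangle$, where
\begin{equation}
\label{ass:V}\tag{V}
\bbV_x(q)\text{ is symmetric, positive definite, and continuous in }q.
\end{equation}
\item[Energy] We only need
\begin{equation}
\label{ass:E}\tag{E}
\calE\in\rmC^1([0,T]\times\calQ).
\end{equation}
\end{description}
These are the hypotheses of \cite{MRS16} without the coercivity conditions, the uniform bounds on $\bbV_x$, and the power control. The symmetry of $\bbV_x$ is implicit there, since $\bbV_x(q)v$ is used as the derivative of $\calV_x(q;\cdot)$.

By elementary convex analysis \cite[Secs.\,13 and 23]{Roc}, the set $K(q):=\partial\calR_0(q,0)$ is a nonempty, compact, convex subset of the closed ball of radius $C_R$, and
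\begin{equation}
\label{support}
\calR_0(q,v)=\max_{w\in K(q)}\langle w,v\rangle,\qquad
\partial\calR_0(q,v)=\{w\in K(q):\langle w,v\rangle=\calR_0(q,v)\}.
\end{equation}
In particular,
\begin{equation}
\label{scaling}
\partial\calR_0(q,v)\subset\partial\calR_0(q,\lambda v)\qquad\text{for all }\lambda\ge0.
\end{equation}
The dual potentials are
\begin{equation}
\label{dual}
\calV_x^*(q;w):=\tfrac12\langle\bbV_x(q)^{-1}w,w\rangle,\qquad
\calW_z^*(q;\zeta):=\min_{w\in K(q)}\calV_z^*(q;\zeta-w).
\end{equation}

\paragraph{\bf The solution concept}
For $\tau\ge0$, $q'=(u',z')$, and $\xi=(\eta,\zeta)$, the dissipation functional of \cite{MRS16} is
\[
\calM_0(q,\tau,q',\xi):=\calR_0(q,z')+\Mred(q,\tau,q',\xi).
\]
To define $\Mred$, write $\calV_u,\calV_z,\calV_u^*,\calW_z^*$ for $\calV_u(q;u')$, $\calV_z(q;z')$, $\calV_u^*(q;\eta)$, $\calW_z^*(q;\zeta)$. For $\tau>0$ one sets $\Mred:=0$ if $\calV_u^*=\calW_z^*=0$, and $\Mred:=\infty$ otherwise. For $\tau=0$ one sets
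\begin{equation}
\label{Mred}
\Mred:=
\begin{cases}
2\sqrt{\calV_u+\calV_z}\,\sqrt{\calV_u^*+\calW_z^*}&\text{if }\alpha=1,\\
2\sqrt{\calV_u\calV_u^*}&\text{if }(\alpha>1,\ \calV_z=0)\text{ or }(\alpha<1,\ \calW_z^*=0),\\
2\sqrt{\calV_z\calW_z^*}&\text{if }(\alpha>1,\ \calV_u^*=0)\text{ or }(\alpha<1,\ \calV_u=0),\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}[{\cite[Def.\,4.6]{MRS16}}]
\label{def:pbv}
By a \emph{parameterized curve} we mean a map $(\sft,\sfq)\in\AC([0,S];[0,T]\times\calQ)$, $\sfq=(\sfu,\sfz)$, with $\sft$ nondecreasing. It is a \emph{pBV solution} if, for all $0\le s_1\le s_2\le S$,
\begin{equation}
\label{balance}
\begin{aligned}
&\calE(\sft(s_2),\sfq(s_2))+\int_{s_1}^{s_2}\calM_0\big(\sfq,\sft',\sfq',-\rmD_q\calE(\sft,\sfq)\big)\dd s\\
&\qquad=\calE(\sft(s_1),\sfq(s_1))+\int_{s_1}^{s_2}\partial_t\calE(\sft,\sfq)\,\sft'\dd s.
\end{aligned}
\end{equation}
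It is \emph{non-degenerate} if $\sft'+|\sfq'|>0$ a.e.\ in $(0,S)$.
\end{definition}

\section{Speeds and slopes}
\label{s:speeds}

Given $(t,q)$, let $\xi=(\eta,\zeta):=-\rmD_q\calE(t,q)$. Let $\omega\in K(q)$ be the minimizer in \eqref{dual}, which is unique by strict convexity. We define $f_u=f_u(t,q)$ and $f_z=f_z(t,q)$ by
\begin{equation}
\label{fields}
\eta=\bbV_u(q)f_u,\qquad \zeta=\omega+\bbV_z(q)f_z.
\end{equation}

\begin{lemma}
\label{l:fields}
The vector $f_z$ is the only solution $v\in\R^m$ of
\begin{equation}
\label{resolvent}
\partial\calR_0(q,v)+\bbV_z(q)v\ni\zeta.
\end{equation}
In particular, $\omega\in\partial\calR_0(q,f_z)$. The fields $f_u$ and $f_z$ are continuous on $[0,T]\times\calQ$.
\end{lemma}

\begin{proof}
Put $w:=\zeta-\bbV_z(q)v$. By \eqref{support}, inclusion \eqref{resolvent} says that $w\in K(q)$ and $\langle\tilde w-w,v\rangle\le0$ for all $\tilde w\in K(q)$. The convex function $\calV_z^*(q;\zeta-\cdot)$ has gradient $-v$ at $w$, so this holds if and only if $w$ minimizes it over $K(q)$. That means $w=\omega$, i.e.\ $v=f_z$.

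By the continuity of $\calR_0$, $\bbV_z$, and $\zeta$, the triples $(t,q,v)$ satisfying \eqref{resolvent} form a closed set. Thus $f_z$ has a closed graph. It is locally bounded because $|\omega|\le C_R$, hence continuous. The continuity of $f_u$ is clear.
\end{proof}

Let $(v,w)_x:=\langle\bbV_x(q)v,w\rangle$, with norm $\|\cdot\|_x$. For a velocity $q'=(u',z')$ we introduce the \emph{speeds} $a_x:=\|x'\|_x$ and the \emph{slopes} $b_x:=\|f_x\|_x$, so that
\begin{equation}
\label{ab}
a_u^2=2\calV_u,\qquad a_z^2=2\calV_z,\qquad b_u^2=2\calV_u^*,\qquad b_z^2=2\calW_z^*.
\end{equation}
We also introduce the \emph{gap function}
\begin{equation}
\label{gap}
\calG(t,q,q'):=\calR_0(q,z')+a_ub_u+a_zb_z-\langle\xi,q'\rangle.
\end{equation}
It is continuous by Lemma \ref{l:fields}, and it is convex and positively $1$-homogeneous in $q'$. By \eqref{fields},
\[
\calG=\big[\calR_0(q,z')-\langle\omega,z'\rangle\big]+\big[a_ub_u-(f_u,u')_u\big]+\big[a_zb_z-(f_z,z')_z\big].
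\]
Each bracket is nonnegative, by \eqref{support} and the Cauchy--Schwarz inequality. Hence $\calG\ge0$, and
\begin{equation}
\label{gap-zero}
\calG=0\quad\Longleftrightarrow\quad\omega\in\partial\calR_0(q,z')\ \text{ and }\ (f_x,x')_x=a_xb_x.
\end{equation}
Along a parameterized curve, all these quantities are evaluated at $(t,q,\tau,q')=(\sft,\sfq,\sft',\sfq')(s)$.

\begin{proposition}
\label{p:scalar}
A parameterized curve is a pBV solution if and only if, a.e.\ in $(0,S)$, it satisfies $\calG=0$ and
\begin{equation}
\label{scalar}
\tau b_u=\tau b_z=0,\qquad\kappa_u\,a_ub_z=\kappa_z\,a_zb_u,
\end{equation}
where $\kappa_u,\kappa_z$ are the weights \eqref{kappa}.
\end{proposition}

\begin{proof}
Inserting \eqref{ab} into the definition of $\Mred$, we find that
\begin{equation}
\label{key}
\Mred\ge a_ub_u+a_zb_z,\quad\text{with equality if and only if \eqref{scalar} holds.}
\end{equation}
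Indeed, if $\tau>0$ or $\alpha\ne1$, the definition says that $\Mred$ equals $a_ub_u+a_zb_z$ when \eqref{scalar} holds, and $\infty$ otherwise. If $\tau=0$ and $\alpha=1$, then
\[
(\Mred)^2=(a_u^2+a_z^2)(b_u^2+b_z^2)=(a_ub_u+a_zb_z)^2+(a_ub_z-a_zb_u)^2.
\]
By the chain rule for $\calE$, the left-hand side of \eqref{balance} minus its right-hand side equals
\[
\int_{s_1}^{s_2}\big(\calM_0-\langle\xi,\sfq'\rangle\big)\dd s
=\int_{s_1}^{s_2}\calG\dd s+\int_{s_1}^{s_2}\big(\Mred-a_ub_u-a_zb_z\big)\dd s.
\]
Both integrands on the right are nonnegative. So \eqref{balance} holds for all $s_1\le s_2$ if and only if both vanish almost everywhere.
\end{proof}

\section{Passage to the vanishing-viscosity limit}
\label{s:limit}

We now verify the conditions of Proposition \ref{p:scalar} for limits of viscous solutions, working directly with the equations.

\begin{theorem}
\label{th:limit}
Assume \eqref{ass:R}, \eqref{ass:V}, and \eqref{ass:E}. Along a sequence $\eps\downarrow0$, let $q_\eps\in H^1(0,T;\calQ)$ solve \eqref{visc}, let $\sft_\eps\in\AC([0,S];[0,T])$ be nondecreasing, and put $\sfq_\eps=(\sfu_\eps,\sfz_\eps):=q_\eps\circ\sft_\eps$. Suppose that $\sfq_\eps(0)\to q_0$ and
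\[
\mathsf m_\eps:=\sft_\eps'+|\sfq_\eps'|\weakto\mathsf m\quad\text{in }L^1(0,S).
\]
Then a subsequence of $(\sft_\eps,\sfq_\eps)$ converges uniformly on $[0,S]$ to a pBV solution $(\sft,\sfq)$, and $\sft'+|\sfq'|\le\mathsf m$ a.e.\ in $(0,S)$.
\end{theorem}

\begin{remark}
In \cite[Thm.\,4.5]{MRS16} the maps $\sft_\eps$ are surjective and defined on intervals $[0,S_\eps]$ with $S_\eps\to S$. The convergences there refer to the curves transferred to $[0,S]$. Since we do not require surjectivity, Theorem \ref{th:limit} applies whether this transfer is made by rescaling, or by restriction and constant extension.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:limit}]
By \eqref{scaling} and Lemma \ref{l:fields}, system \eqref{visc} gives $\eps^\alpha u_\eps'=f_u(t,q_\eps)$ and $\eps z_\eps'=f_z(t,q_\eps)$. Hence $q_\eps$ is of class $\rmC^1$, the curve $\sfq_\eps$ is absolutely continuous, and
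\begin{equation}
\label{ode}
\eps^\alpha\sfu_\eps'=\sft_\eps'f_u^\eps,\qquad\eps\,\sfz_\eps'=\sft_\eps'f_z^\eps
\qquad\text{a.e.\ in }(0,S),
\end{equation}
where $f_x^\eps:=f_x(\sft_\eps,\sfq_\eps)$.

\step{Step 1: compactness.}
By the Dunford--Pettis theorem, $(\mathsf m_\eps)_\eps$ is bounded in $L^1$ and uniformly integrable. So is $(\sft_\eps',\sfq_\eps')_\eps$. The same theorem and the Arzel\`a--Ascoli theorem provide a subsequence and a parameterized curve such that
\[
(\sft_\eps,\sfq_\eps)\to(\sft,\sfq)\ \text{ uniformly},\qquad(\sft_\eps',\sfq_\eps')\weakto(\sft',\sfq')\ \text{ in }L^1.
\]
Weak lower semicontinuity of the norm gives $\int_I(\sft'+|\sfq'|)\dd s\le\int_I\mathsf m\dd s$ for every interval $I$, whence $\sft'+|\sfq'|\le\mathsf m$ a.e. By Lemma \ref{l:fields}, $f_x^\eps\to f_x=f_x(\sft,\sfq)$ uniformly.

\step{Step 2: proof of \eqref{scalar}.}
The left-hand sides in \eqref{ode} tend to $0$ in $L^1$, and the right-hand sides tend weakly to $\sft'f_u$ and $\sft'f_z$. Thus $\sft'b_u=\sft'b_z=0$. Moreover, \eqref{ode} implies
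\[
\eps^\alpha\,\sfu_\eps'\otimes f_z^\eps=\sft_\eps'\,f_u^\eps\otimes f_z^\eps=\eps\,f_u^\eps\otimes\sfz_\eps'.
\]
Dividing the outer terms by $\eps^\alpha+\eps$ and taking weak limits, we obtain
\[
\kappa_u\,\sfu'\otimes f_z=\kappa_z\,f_u\otimes\sfz'\qquad\text{a.e.\ in }(0,S).
\]
The Frobenius norm of $\bbV_u^{1/2}(v\otimes w)\bbV_z^{1/2}$ is $\|v\|_u\|w\|_z$. Therefore $\kappa_ua_ub_z=\kappa_za_zb_u$.

\step{Step 3: the gap vanishes.}
By \eqref{ode}, $\sfu_\eps'$ and $\sfz_\eps'$ are nonnegative multiples of $f_u^\eps$ and $f_z^\eps$. Hence $\calG(\sft_\eps,\sfq_\eps,\sfq_\eps')=0$ a.e., by \eqref{gap-zero}, Lemma \ref{l:fields}, and \eqref{scaling}. Since $\calG$ is uniformly continuous on compact sets,
\[
\delta_\eps:=\max_{s\in[0,S],\ |v|\le1}\big|\calG(\sft(s),\sfq(s),v)-\calG(\sft_\eps(s),\sfq_\eps(s),v)\big|\to0,
\]
and homogeneity gives $\calG(\sft,\sfq,\sfq_\eps')\le\delta_\eps|\sfq_\eps'|$. The functional $v\mapsto\int_0^S\calG(\sft,\sfq,v)\dd s$ on $L^1(0,S;\calQ)$ is convex and bounded by a multiple of the norm. It is therefore continuous and weakly lower semicontinuous, so that
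\[
0\le\int_0^S\calG(\sft,\sfq,\sfq')\dd s\le\liminf_{\eps\downarrow0}\,\delta_\eps\|\sfq_\eps'\|_{L^1}=0.
\]
By Proposition \ref{p:scalar}, $(\sft,\sfq)$ is a pBV solution.
\end{proof}

\section{Subdifferential inclusions and their interpretation}
\label{s:incl}

We come to the main result, which contains \cite[Thm.\,5.3]{MRS16}.

\begin{theorem}[Characterization by subdifferential inclusions]
\label{th:main}
Assume \eqref{ass:R}, \eqref{ass:V}, and \eqref{ass:E}. A parameterized curve $(\sft,\sfq)$ is a pBV solution if and only if there are Borel functions $\theta_u,\theta_z:[0,S]\to[0,1]$ such that, a.e.\ in $(0,S)$,
\begin{equation}
\label{incl}
\begin{aligned}
\theta_u\bbV_u(\sfq)\sfu'+(1-\theta_u)\rmD_u\calE(\sft,\sfq)&=0,\\
(1-\theta_z)\partial\calR_0(\sfq,\sfz')+\theta_z\bbV_z(\sfq)\sfz'+(1-\theta_z)\rmD_z\calE(\sft,\sfq)&\ni0,
\end{aligned}
\end{equation}
and
\begin{equation}
\label{switch}
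\sft'\theta_u=\sft'\theta_z=0,\qquad
\begin{cases}
\theta_u(1-\theta_z)=0&\text{if }\alpha>1,\\
\theta_u=\theta_z&\text{if }\alpha=1,\\
\theta_z(1-\theta_u)=0&\text{if }\alpha\in(0,1).
\end{cases}
\end{equation}
In particular, it is a non-degenerate pBV solution if and only if such functions exist and $\sft'+|\sfq'|>0$ a.e.\ in $(0,S)$.
\end{theorem}

\begin{proof}
In Steps 1 and 2 we argue at a fixed point $(t,q,\tau,q')$ with $\tau\ge0$, and omit $q$ from the notation. By \eqref{kappa}, for every $\alpha>0$ the conditions \eqref{switch} read
\begin{equation}
\label{switch-one}
\tau\theta_u=\tau\theta_z=0,\qquad\kappa_u(1-\theta_u)\theta_z=\kappa_z(1-\theta_z)\theta_u.
\end{equation}

\step{Step 1: the inclusions.}
We claim that, for any $\theta_u,\theta_z\in[0,1]$, system \eqref{incl} is equivalent to each of
\begin{align}
\label{vector}
\omega\in\partial\calR_0(z')\quad&\text{and}\quad\theta_xx'=(1-\theta_x)f_x,\\
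\label{norms}
\calG=0\quad&\text{and}\quad\theta_xa_x=(1-\theta_x)b_x.
\end{align}
By \eqref{fields}, the equations for $u$ in \eqref{incl} and \eqref{vector} are equivalent, and \eqref{vector} implies the inclusion for $z$. Conversely, assume that inclusion. If $\theta_z=1$, then $z'=0$ and $\omega\in K=\partial\calR_0(z')$. Otherwise put $\lambda:=\theta_z/(1-\theta_z)$. Then
\[
\zeta-\bbV_z(\lambda z')\in\partial\calR_0(z')\subset\partial\calR_0(\lambda z').
\]
Lemma \ref{l:fields} gives $\lambda z'=f_z$, so the vector on the left is $\omega$. In both cases \eqref{vector} holds.

Next, \eqref{vector} makes one of the vectors $x',f_x$ a nonnegative multiple of the other. Hence \eqref{norms} follows from \eqref{gap-zero} and by taking norms. Conversely, \eqref{norms} and \eqref{gap-zero} give $\omega\in\partial\calR_0(z')$ and
\[
\|\theta_xx'-(1-\theta_x)f_x\|_x^2=\big(\theta_xa_x-(1-\theta_x)b_x\big)^2=0.
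\]

\step{Step 2: the switching conditions.}
With $r_x:=a_x+b_x$, the relation $\theta_xa_x=(1-\theta_x)b_x$ is the same as
\begin{equation}
\label{polar}
a_x=(1-\theta_x)r_x,\qquad b_x=\theta_xr_x.
\end{equation}
If \eqref{polar} holds, then the three equations in \eqref{scalar} are those in \eqref{switch-one}, multiplied by $r_u$, $r_z$, and $r_ur_z$. Thus \eqref{polar} and \eqref{switch-one} imply \eqref{scalar}.

Conversely, assume \eqref{scalar}. We construct $\theta_u,\theta_z\in[0,1]$ satisfying \eqref{polar} and \eqref{switch-one}. For $a,b\ge0$, the equation $\theta a=(1-\theta)b$ is solved by
\[
\Theta(a,b):=\frac b{a+b},\qquad\text{with }\Theta(0,0):=0.
\]
Take $\theta_x:=\Theta(a_x,b_x)$, so that \eqref{polar} holds. The last equation in \eqref{switch-one} follows by division if $r_ur_z>0$, and is trivial if $r_u=r_z=0$. If exactly one $r_x$ vanishes, then \eqref{polar} leaves that $\theta_x$ free, and we redefine it so as to solve this equation:
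\[
\begin{aligned}
\theta_u&:=\Theta\big(\kappa_z(1-\theta_z),\kappa_u\theta_z\big)&&\text{if }r_u=0<r_z,\\
\theta_z&:=\Theta\big(\kappa_u(1-\theta_u),\kappa_z\theta_u\big)&&\text{if }r_z=0<r_u.
\end{aligned}
\]
Finally, if $\tau>0$, then $b_u=b_z=0$. Since $\Theta(a,0)=0$, we get $\theta_u=\theta_z=0$ in every case. Hence \eqref{switch-one} holds.

\step{Step 3: conclusion.}
By Steps 1 and 2, multipliers satisfying \eqref{incl} and \eqref{switch} exist at a given $s$ if and only if $\calG=0$ and \eqref{scalar} hold there. The formulae of Step 2 define $\theta_u,\theta_z$ as Borel functions of $(a_u,a_z,b_u,b_z)\in[0,\infty)^4$. They are therefore Borel functions of $s$, once a Borel representative of $\sfq'$ is fixed. Proposition \ref{p:scalar} completes the proof.
\end{proof}

\paragraph{\bf The evolution regimes}
The regimes of \cite{MRS16} played no part in the proof, but they can be read off from it. The arguments for \eqref{key} and for Steps 1 and 2 apply to an arbitrary vector $\xi$ in place of $-\rmD_q\calE$. They show that the contact condition $\calM_0=\langle\xi,q'\rangle$ holds exactly when \eqref{incl} and \eqref{switch} hold for some $\theta_u,\theta_z\in[0,1]$.

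Now $\theta_u=0$ means that $u$ is in equilibrium ($\mathrm E_u$), and $\theta_z=0$ that $z$ obeys the rate-independent flow rule ($\mathrm R_z$). The value $\theta_x=1$ means that $x$ is blocked ($\mathrm B_x$), while an unrestricted $\theta_x$ allows viscous motion ($\mathrm V_x$). For $\tau>0$, condition \eqref{switch} leaves only $\mathrm E_u\mathrm R_z$. At a jump, where $\tau=0$, it leaves
\begin{itemize}
\item $\mathrm E_u\mathrm V_z$ or $\mathrm V_u\mathrm B_z$, if $\alpha>1$;
\item $\mathrm V_u\mathrm V_z$ with a common multiplier, if $\alpha=1$;
\item $\mathrm V_u\mathrm R_z$ or $\mathrm B_u\mathrm V_z$, if $\alpha\in(0,1)$.
\end{itemize}
This recovers the description of the contact set in \cite[Prop.\,5.1]{MRS16}.

\end{document}
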